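\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FS}{\mathbb{S}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Divides with cusps and Weinstein handle decompositions for hyperplane arrangements}
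\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugawara and Yoshinaga drew Kirby diagrams for the complements of complexified real line arrangements by means of divides with cusps. We extend their description to real hyperplane arrangements of every dimension. We then determine a minimal Weinstein handle decomposition of the complement, that is, one which also recovers its Stein structure up to deformation. The cores and the Legendrian attaching spheres are given by closed formulas in the sign vectors of chambers.
\textbf{MSC classes}: 32S22, 32Q28, 52C35, 57R65
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of affine hyperplanes in $\R^\ell$, and let $M(\A)=\C^\ell\smallsetminus\bigcup_i H_{i,\C}$. By \cite{dim-pap,ran}, $M(\A)$ has the homotopy type of a CW complex with $b_k(M(\A))$ cells of dimension $k$. The $\ell$-cells are attached to the section by a generic hyperplane $F$. Yoshinaga \cite{yos-lef} showed that they correspond to the chambers missing $F$, and found the homotopy classes of the attaching maps (see \cite{sal-set} for another approach). These cells are unstable manifolds of a Morse function. Describing the unstable manifolds themselves is listed as a problem in \cite[\S 6]{yos-sur}, where only its homotopy version is solved.

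More is known for $\ell=2$. Sugawara and Yoshinaga \cite{sug-yos} gave a Kirby diagram of $M(\A)$, in which the lines give dotted circles and the chambers missing $F$ give zero-framed circles. The diagram is the link of a \emph{divide with cusps}, a variant of A'Campo's divides \cite{acampo}. Sugawara \cite{sug} later treated complements of arbitrary plane curves by braid monodromy. Breen, Roy and Wang \cite{brw} gave an algorithm for Weinstein diagrams of complements of multisections in $B^4$. All of this concerns $4$-manifolds. In higher dimensions, the symplectic geometry of complements of simple arrangements is studied in \cite{lllm} through decompositions into sectors.

The purpose of this paper is to improve the theorem of \cite{sug-yos} in two ways.

First, we remove the restriction on the dimension (Theorem \ref{thm:main}). For every $\ell\geq2$, the manifold $M(\A)$ is obtained by carving the hyperplanes out of a ball and attaching $b_\ell(M(\A))$ handles of index $\ell$ along a zero-framed link in $S^{2\ell-1}$. The link is determined by the sign vectors of the chambers and an order on them, and it is the link of a higher-dimensional divide with cusps. Spheres built from sign vectors in this manner go back to \cite{yos-lef} (see also \cite{yos-sph}). What we add is their isotopy class as a link, and their framings.

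Second, we pass from the smooth structure to the Stein structure, again for every $\ell$ (Theorem \ref{thm:wein} and Corollary \ref{cor:min}). The key is a closed formula for the unstable manifolds with respect to the logarithmic K\"ahler metric. Let $\alpha_0,\dots,\alpha_n$ be homogeneous equations of the hyperplane at infinity and the $H_i$, and let $\beta_i$ be their restrictions to $F$. Then the cell of the chamber with sign vector $\delta$ is cut out by
\[
\sum_{i=0}^n\frac{\arg\bigl(\delta_i\alpha_i(z)\bigr)}{\im\alpha_i(z)}\,\beta_i=0 ;
\]
see Proposition \ref{prop:core} for the precise statement. From it we obtain formulas for the Legendrian attaching spheres.

Like the Lefschetz theorem, both descriptions are inductive: the handles of index less than $\ell$ are those of the generic section. No condition is imposed on the intersections of $\A$. We do not treat non-real arrangements. For them a description by divides can fail already when $\ell=2$ (Proposition \ref{prop:maclane}).

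In \S\ref{sec:sphere} we introduce a family of framed spheres in $S^{2\ell-1}$, and in \S\ref{sec:divides} divides with cusps of higher dimension. The Kirby diagrams are constructed in \S\ref{sec:kirby}, and the Weinstein handle decompositions in \S\ref{sec:wein}.

\section{Framed spheres in $S^{2\ell-1}$}
\label{sec:sphere}

We write points of $\C^\ell$ as $z=(x,y)=x+\ii y$ with $x,y\in\R^\ell$, and denote the standard basis by $e_1,\dots,e_\ell$. For $x=(x',x_\ell)$ we call $x_\ell$ the \emph{height} and $x'$ the \emph{horizontal part}. Let $D^\ell\subset\R^\ell$ and $B\subset\C^\ell$ be the closed unit balls, and $S^{2\ell-1}=\partial B$. For a real hyperplane $H$, we have $(x,y)\in H_\C$ if and only if $x\in H$ and $y$ is parallel to $H$. Until \S\ref{sec:wein} we assume $\ell\geq2$.

The map $(x,y)\mapsto(x,y/|y|)$ identifies $S^{2\ell-1}\cap\{y\neq0\}$ with $\Int D^\ell\times S^{\ell-1}$. The graph of a smooth map $s:S^{\ell-1}\to\Int D^\ell$ is therefore a parametrized sphere
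\[
\FS(s)=\Bigl\{\bigl(s(u),\sqrt{1-|s(u)|^2}\,u\bigr)\Bigm| u\in S^{\ell-1}\Bigr\}\subset S^{2\ell-1}.
\]
The coordinate vector fields of the factor $\Int D^\ell$ trivialize its normal bundle. We call this the \emph{zero framing}.

\begin{definition}
Let $H_i=\{\alpha_i=0\}$ and $\delta\in\{\pm1\}^n$. The map $s$ has \emph{type} $\delta$ if $\delta_i\alpha_i(s(u))>0$ whenever $u$ is parallel to $H_i$. A family $(s_1,\dots,s_b)$ is \emph{stacked} if, for each $u$, the heights of $s_1(u),\dots,s_b(u)$ are strictly decreasing.
\end{definition}

If $s$ has a type, then $\FS(s)\subset M(\A)$. The spheres of a stacked family are disjoint.

\begin{proposition}
\label{prop:stack}
\begin{itemize}
\item[(1)] Two stacked families with the same list of types give isotopic framed links in $S^{2\ell-1}\cap M(\A)$.
\item[(2)] In $S^{2\ell-1}$, the link of a stacked family is the trivial link with the trivial framing.
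\end{itemize}
\end{proposition}

\begin{proof}
Both conditions in the definition are convex, so linear interpolation proves (1). For (2), interpolate to constant maps $s_j=t_je_\ell$. Their graphs bound the disjoint disks $\{(x,y)\in S^{2\ell-1}\mid x\in t_je_\ell+\R_{\geq0}e_1\}$. The first vector of the framing points into the disk, and the coordinates $x_2,\dots,x_\ell$ trivialize the normal bundle of the disk.
\end{proof}

\section{Divides with cusps in higher dimensions}
\label{sec:divides}

A plane curve with cusps has a normal line at each point. In other words, it is a wave front. This is the property that we generalize.

\begin{definition}
A \emph{closed divide with cusps} $\Gamma$ in $D^\ell$ is an embedding $(\gamma,\nu):\Sigma\to\Int D^\ell\times\R P^{\ell-1}$ of a closed $(\ell-1)$-manifold, such that the line $\nu(\sigma)$ is orthogonal to the image of $d\gamma_\sigma$ for every $\sigma$. Its \emph{link} is
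\[
L^\perp(\Gamma)=\{(\gamma(\sigma),y)\in S^{2\ell-1}\mid \sigma\in\Sigma,\ y\in\nu(\sigma)\}.
\]
\end{definition}

We use normal vectors because an attaching sphere must have dimension $\ell-1$. For $\ell=2$, turning $y$ through a right angle gives the link of tangent vectors used in \cite{sug-yos}. A hyperplane is still lifted by its tangent vectors, to the \emph{dotted sphere} $H_\C\cap S^{2\ell-1}$.

\begin{example}
\label{ex:hedgehog}
Let $k$ be a smooth function on $\R^\ell\smallsetminus\{0\}$ such that
\begin{equation}
\label{eq:odd}
k(ty)=tk(y)\quad\text{for all }t\in\R\smallsetminus\{0\}.
\end{equation}
Then $\nabla k$ is defined on $\R P^{\ell-1}$, and the Hessian of $k$ at $y$ annihilates $y$. If $|\nabla k|<1$, the pair $(\nabla k,\mathrm{id})$ is thus a closed divide with cusps, whose link is $\FS(\nabla k)$. Such fronts are known as projective \emph{hedgehogs} \cite{llr}. For $\ell=2$ the deltoid is an example.
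\end{example}

\begin{lemma}
\label{lem:hedgehog}
Let $\V$ be a finite set of nonzero linear subspaces of $\R^\ell$, closed under nonzero intersections. Suppose $\dist(e_\ell,V)<\varepsilon$ for all $V\in\V$. Then there is a function $k$ satisfying \eqref{eq:odd} such that $|\nabla k-e_\ell|\leq\varepsilon|\V|$, and $\nabla k(y)\in V$ whenever $0\neq y\in V\in\V$.
\end{lemma}

\begin{proof}
Let $\pi_V$ be the orthogonal projection onto $V$. The last condition holds if $k=k\circ\pi_V$ near $V\smallsetminus\{0\}$. We start with $k=y_\ell$ and achieve this for one $V$ at a time, in order of increasing dimension.

Put $d(y)=\dist(y,V)/|y|$. For small $\tau>0$, choose $\chi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[\tau,1]$, with $|t\chi'(t)|\leq\tau$. This is possible because $\int_0^\tau dt/t$ diverges. Set
\[
\tilde k=k+\chi(d)\,(k\circ\pi_V-k).
\]
Then $\tilde k$ satisfies \eqref{eq:odd} and has the required property along $V$. Since $k\circ\pi_V-k=O(d)$ on the unit sphere,
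\[
\nabla\tilde k(y)=(1-\chi)\nabla k(y)+\chi\,\pi_V\nabla k(\pi_Vy)+O(\tau).
\]
So for small $\tau$ the supremum of $|\nabla k-e_\ell|$ grows by at most $\varepsilon$.

Let $V'$ be a subspace treated earlier. If $V\cap V'\neq0$, it was also treated earlier, and near it $k\circ\pi_V=k\circ\pi_{V\cap V'}=k$. The rest of the unit sphere of $V'$ misses the support of $\chi(d)$ for small $\tau$. Hence $\tilde k=k$ near $V'\smallsetminus\{0\}$, and the property along $V'$ is kept.
\end{proof}

\section{Kirby diagrams for $M(\A)$}
\label{sec:kirby}

\subsection{Setting}
\label{sec:setting}

A \emph{flat} is a nonempty intersection of hyperplanes of $\A$, including $\R^\ell$ itself. Flats of dimension $0$ and $1$ are called \emph{vertices} and \emph{lines}. We assume that $\A$ has a vertex. In general, $M(\A)$ is the product of such a complement with some $\C^r$. Then every flat of positive dimension contains a line and a vertex.

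Choose coordinates such that the height is nonconstant on each line and all vertices have height greater than $4$. Put $F=\{x_\ell=0\}$ and $\A^F=\{H_i\cap F\}$. Let $\ch_F(\A)=\{C_1,\dots,C_b\}$ be the set of chambers that miss $F$. They lie in $\{x_\ell>4\}$, and $b=b_\ell(M(\A))$ by \cite[\S2.3]{yos-lef}. Let $\delta_i(C)$ be the sign of $\alpha_i$ on a chamber $C$. We fix the following data.
\begin{itemize}
\item A point $p_C$ in each chamber $C$, with $p_C\in F$ if $C$ meets $F$. We write $p_j=p_{C_j}$, and choose and number these points so that their heights satisfy $h_1<\dots<h_b$.
\item A point $c_X\in X\cap F$ for each flat $X$ of positive dimension.
\item The direction vector $e_L$ of height $1$ of each line $L$.
\item Numbers $1>h_1'>\dots>h_b'>0$.
\end{itemize}
Finally, we rescale $x'$ so that the horizontal parts of all $p_C$, $c_X$ and $e_L$ have norm less than $\varepsilon$. Here $\varepsilon>0$ is sufficiently small in terms of $n$, the $h_j$ and the $h'_j$.

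There is a smooth map
\[
c:\C^\ell\smallsetminus\{\text{vertices}\}\longrightarrow\{x\in F\mid |x|\leq\varepsilon\}
\]
such that $c(z)\in H_i$ whenever $z\in H_{i,\C}$. Indeed, near a given point we may take the constant $c_X$, where $X_\C$ is the smallest complexified flat through that point. These constants are patched by a partition of unity.

Let $W=B\cap M(\A)$ be the ball with the hyperplanes carved out. Its boundary is the complement of the dotted spheres. For $\ell=2$ it plays the role of the $1$-handlebody. In general it is a thickening of the generic section.

\begin{proposition}
\label{prop:carved}
$W$ is diffeomorphic to $\{(z',z_\ell)\in B\mid z'\in M(\A^F)\}$, and $\Int W$ is diffeomorphic to $M(\A^F)\times\C$.
\end{proposition}

\begin{proof}
Consider the hypersurfaces $\alpha_i(z',tz_\ell)=0$ in $B\times[0,1]$. Given $(z,t)$, let $X_\C$ be the smallest complexified flat through $(z',tz_\ell)$. As $B$ contains no vertex, $X$ contains a line $L$. The vector fields $\partial_t+z_\ell(e_L-e_\ell)$ and $c_X-z$ are tangent to all the hypersurfaces through $(z,t)$, and the second is transverse to $\partial B$. Adding a multiple of the second to the first, and patching, we get a lift of $\partial_t$ tangent to the hypersurfaces and to $\partial B\times[0,1]$. Its flow proves the first claim. The flow of $c(z)-z$ on $F_\C$ shows that $M(\A^F)$ is diffeomorphic to its intersection with the open unit ball, which gives the second claim.
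\end{proof}

\subsection{Main result}

Let $v:S^{\ell-1}\to\R^\ell$ be a smooth map such that
\begin{equation}
\label{eq:v}
v=e_\ell+O(\varepsilon),\qquad\text{and $v(u)$ is parallel to $H_i$ whenever $u$ is.}
\end{equation}
Define
\begin{equation}
\label{eq:sj}
s_j(u)=p_j-(h_j-h_j')\,v(u).
\end{equation}
Then $s_j=h_j'e_\ell+O(\varepsilon)$, so $(s_1,\dots,s_b)$ is stacked. If $u$ is parallel to $H_i$, then $\alpha_i(s_j(u))=\alpha_i(p_j)$. Hence $s_j$ has type $\delta(C_j)$.

There are two useful choices of $v$. Let $\bar\alpha_i$ be the linear part of $\alpha_i$. The first choice is the rational map
\[
v(u)=\frac{\sum_Lm_L(u)\,e_L}{\sum_Lm_L(u)},\qquad m_L(u)=\prod_{i:\ \bar\alpha_i(e_L)\neq0}\bar\alpha_i(u)^2 .
\]
The denominator is positive, since some line is parallel to all the hyperplanes parallel to $u$. If $\bar\alpha_i(u)=0$, only lines parallel to $H_i$ contribute, so \eqref{eq:v} holds.

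The second choice is $v=\nabla k$, where $k$ is given by Lemma \ref{lem:hedgehog} for the direction spaces of the flats of positive dimension. Then $s_j$ is the gradient of $\langle p_j,y\rangle-(h_j-h_j')k(y)$. By Example \ref{ex:hedgehog} it defines a divide with cusps $\Gamma(C_j)$ whose link is $\FS(s_j)$. These divides are homothetic copies of one hedgehog, placed at different heights.

\begin{theorem}
\label{thm:main}
The complement $M(\A)$ is diffeomorphic to the interior of the manifold obtained from $W$ by attaching $b_\ell(M(\A))$ handles of index $\ell$, with zero framing, along the link of the divides with cusps $\Gamma(C_1),\dots,\Gamma(C_b)$. The same holds for the link of any stacked family of types $\delta(C_1),\dots,\delta(C_b)$.
\end{theorem}

\begin{remark}
For $\ell=2$, the attaching circles in \cite[\S4]{sug-yos} form a piecewise linear stacked family of these types. So Theorem \ref{thm:main} gives the same Kirby diagram as \cite[Theorem 5.1]{sug-yos}, up to isotopy.
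\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:stack}, it suffices to prove the statement for one stacked family. In place of the piecewise linear contraction of \cite{sug-yos} we use a flow. Fix a small $\tau>0$ and the following smooth functions.
\begin{itemize}
\item $a:\R\to[-1,1]$, equal to $-1$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$.
\item $\chi(z)=1-\chi_1(x_\ell)\chi_2(|y|)$, where $\chi_1,\chi_2$ take values in $[0,1]$. Here $\chi_1$ is nondecreasing, vanishes on $(-\infty,3]$ and equals $1$ exactly on $[4,\infty)$, while $\chi_2$ equals $1$ on $[0,e^{-\tau}]$ and vanishes on $[1,\infty)$.
\item $f:\R^\ell\to[0,1]$, vanishing to infinite order on $\bigcup H_i$, positive elsewhere, and equal to $1$ near each $p_j$.
\end{itemize}
Write $p(x)=p_C$ for $x\in C$, and define a vector field $\xi$ by
\[
\dot x=\chi\cdot(c(z)-x)+(1-\chi)f(x)\,(p(x)-x),\qquad \dot y=a(x_\ell)\,y .
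\]
Since $\chi=0$ near the vertices, $\xi$ is smooth on $\C^\ell$. It has linear growth and is tangent to each $H_{i,\C}$. Hence its flow is complete and preserves $M(\A)$. The flow also preserves $y/|y|$. On $\{x_\ell\leq2\}$ we have $\xi=c(z)-z$, so $\xi$ points strictly inward along $\partial B$. Near $(p_j,0)$ we have $\xi=(p_j-x,y)$, and every trajectory in $C_j$ converges to $p_j$.

\medskip\noindent
\emph{Step 1. Every other trajectory in $M(\A)$ enters $\Int B$.}
On $\{x_\ell\leq3\}$ we have $\dot x_\ell=-x_\ell$. A trajectory that reaches this region therefore eventually satisfies $\dot z=c(z)-z$ with $|c|\leq\varepsilon$, and enters $\Int B$. Suppose that $x_\ell>3$ for all positive times.

If $y\neq0$, then $|y|$ grows exponentially. So eventually $\chi=1$ and $\dot x_\ell=-x_\ell$, a contradiction. If $y=0$, the trajectory lies in a chamber $C$ with $p_C\in F$. While $x_\ell\geq4$, it moves along the segment towards $p_C$, on which $f$ has a positive minimum. Thus it reaches $\{x_\ell<4\}$. From then on $\dot x_\ell\leq-\chi x_\ell$ with $\chi$ bounded away from zero, again a contradiction.

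\medskip\noindent
\emph{Step 2. The handles.}
By Step 1, the part of the unstable manifold of $p_j$ outside $\Int B$ is a compact $\ell$-disk $\Delta_j\subset M(\A)$ with boundary on $\partial W$. As usual in Morse theory, we thicken these disjoint disks to handles and round the corners, so that $\xi$ points inward along the boundary of the union $W'$ of $W$ and the handles. Every trajectory in $M(\A)$ enters $\Int W'$. The backward flow thus identifies $M(\A)\smallsetminus\Int W'$ with $\partial W'\times[0,\infty)$, and $M(\A)\cong\Int W'$.

\medskip\noindent
\emph{Step 3. The attaching spheres.}
The disk $\Delta_j$ consists of $\{p_j\}\times\{|y|\leq e^{-\tau}\}$ and the trajectories starting at the points $(p_j,e^{-\tau}u)$, $u\in S^{\ell-1}$. Since $u=y/|y|$ is preserved, $\partial\Delta_j=\FS(s_j)$ for a smooth map $s_j$. If $u$ is parallel to $H_i$, then $\alpha_i(x)$ cannot vanish along the trajectory. Hence $s_j$ has type $\delta(C_j)$.

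Along such a trajectory $|x'|\leq\varepsilon$. At time $\tau$ we have $|y|=1$, and the height is $h^*=h_j+O(\tau)$. Afterwards $\chi=1$ and $\dot x_\ell=-x_\ell$. The product $|y|x_\ell$ is constant for $x_\ell\geq3$, and the ratio $|y|/x_\ell$ is constant for $x_\ell\leq2$. In between, $|y|$ is multiplied by a factor depending only on $a$. So $|y|=\kappa h^*x_\ell$ for $x_\ell\leq 2$, with $\kappa>0$ depending only on $a$. The trajectory therefore meets $\partial B$ at the height
\[
x_\ell=\sqrt{\frac{1-|x'|^2}{1+(\kappa h^*)^2}} .
\]
For small $\varepsilon$ and $\tau$ these heights decrease with $j$. Thus $(s_1,\dots,s_b)$ is stacked.

\medskip\noindent
\emph{Step 4. The framings.}
On a slice $\{y/|y|=u\}$ use the coordinates $(x,r)$, where $r=|y|$. Away from the center, the normal bundle of $\Delta_j$ is the tangent space of the slice modulo $\xi$. There $(\dot x_\ell,\dot r)\neq(0,0)$, so
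\[
e_1,\ \dots,\ e_{\ell-1},\qquad e^*=\frac{\dot r\,e_\ell-\dot x_\ell\,\partial_r}{\sqrt{\dot r^2+\dot x_\ell^2}}
\]
is a normal frame. Near the center $e^*=e_\ell$, so the frame extends over $\Delta_j$ and gives the framing of the handle.

The zero framing consists of the vectors $\tilde e_m=e_m-(x_m/r)\partial_r$. On $\partial\Delta_j$ we have $(\dot x_\ell,\dot r)=-(x_\ell,r)$, so $e^*$ is a negative multiple of $\tilde e_\ell$. Moreover, $r$ is bounded below there independently of $\varepsilon$, while $x'$ and $\dot x'$ are $O(\varepsilon)$. Hence linear interpolation between $e_m$ and $\tilde e_m$, $m<\ell$, is a homotopy of normal frames. The two framings agree up to homotopy and a constant reflection, which does not affect the attachment. \qed

\section{Weinstein handle decomposition of $M(\A)$}
\label{sec:wein}

\subsection{Setting}

An exhausting strictly plurisubharmonic function $\Phi$ defines the Liouville form $-d\Phi\circ J$. Its Liouville field is the gradient of $\Phi$ for the associated K\"ahler metric. If the critical set is compact, a large sublevel set is a Weinstein domain. We suppress the small perturbations near the critical set that make potentials (generalized) Morse functions. We use the following standard facts; see \cite[Chapters 11 and 12]{cie-eli}.
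\begin{itemize}
\item[(W1)] A path of such potentials, with all critical points in a fixed compact set, gives a deformation of Weinstein domains.
\item[(W2)] Suppose that, outside a regular sublevel set $\W$, a Weinstein domain of dimension $2\ell$ has only nondegenerate critical points of index $\ell$, and that their stable manifolds are disks ending on $\partial\W$. Then it is deformation equivalent to $\W$ with Weinstein handles attached along the Legendrian boundaries of these disks, parametrized as boundaries of the disks. The result is invariant under deformations of $\W$ together with the parametrized Legendrian link.
\end{itemize}

We keep $\A$ and $F$ as in \S\ref{sec:setting}, but now allow $\ell=1$. Homogenize the $\alpha_i$ with a variable $z_0$, and put $\alpha_0=z_0$, $\delta_0(C)=1$ and $N=n+1$. We write points of $\C^{\ell+1}$ as $z=(\zeta,w)$, where $\zeta=(z_0,\dots,z_{\ell-1})$ and $w$ is a positive multiple of $z_\ell$. The forms $\beta_i(\zeta)=\alpha_i(\zeta,0)$ are the homogeneous equations of $\A^F$. We have two properties.
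\begin{itemize}
\item[(G)] $w$ does not vanish identically on any nonzero intersection of the hyperplanes $\ker\alpha_i$.
\item[(P)] If $\delta=\delta(C)$ with $C\in\ch_F(\A)$, then no $x\in\R^\ell\smallsetminus\{0\}$ satisfies $\delta_i\beta_i(x)\geq0$ for all $i$.
\end{itemize}
Indeed, an intersection as in (G) contains $(1,p)$ for a vertex $p$, or $(0,e_L)$ for a line $L$. For (P), note that $w\geq0$ on the pointed cone $\{\delta_i\alpha_i\geq0\}$, and $w>0$ on its edges by (G).

Let $Q=\prod_i\alpha_i$, $\X=\{Q^2=1\}\subset\C^{\ell+1}$, and let $\mu$ be the group of $2N$-th roots of unity. Then $\mu$ acts freely and $M(\A)=\X/\mu$. Put
\[
\rho_i=\log|\alpha_i|,\qquad \varphi=\frac12\sum_i\rho_i^2,\qquad \lambda=-d\varphi\circ J=\sum_i\rho_i\,d\arg\alpha_i .
\]
The $\alpha_i$ embed $\X$ properly in $(\C^\times)^N$, so $\varphi$ is exhausting and strictly plurisubharmonic. Its K\"ahler metric is the \emph{logarithmic metric} $\sum|d\alpha_i/\alpha_i|^2$.

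\begin{lemma}
\label{lem:infty}
There is $R>0$ such that at each point of $\X$ with $\varphi>R$ there is a tangent vector $\xi$ with $d\varphi(\xi)>0$ and with either $dw(\xi)=0$, or $w\neq0$ and $\re(dw(\xi)/w)>0$.
\end{lemma}

\begin{proof}
Otherwise there are points $z^{(k)}\in\X$ without such a vector, with $r_k=|z^{(k)}|\to\infty$ and $z^{(k)}/r_k\to z^\infty$. Let $I=\{i\mid\alpha_i(z^\infty)=0\}$. Then $0<|I|<N$. For $e\in V=\bigcap_{i\in I}\ker\alpha_i$ put
\[
\sigma_k(e)=\sum_{i\notin I}\frac{r_k\alpha_i(e)}{\alpha_i(z^{(k)})},\qquad \xi_k(e)=r_ke-\frac{\sigma_k(e)}{N}z^{(k)} .
\]
The vector $\xi_k(e)$ is annihilated by $d\log Q$, so it is tangent to $\X$. We have $\sum_i\rho_i=0$ on $\X$, and $\rho_i(z^{(k)})/\log r_k\to1$ for $i\notin I$. Hence for any sequence $e^{(k)}\to z^\infty$ in $V$,
\[
d\varphi(\xi_k(e^{(k)}))/\log r_k\longrightarrow N-|I|>0 .
\]
If $w(z^\infty)\neq0$, take $e^{(k)}=z^\infty$. Then $dw(\xi_k(e^{(k)}))/w(z^{(k)})\to|I|/N>0$. If $w(z^\infty)=0$, the linear forms $dw(\xi_k(\cdot))/r_k$ on $V$ converge to $w|_V$, which is nonzero by (G). Their kernels therefore contain a sequence $e^{(k)}\to z^\infty$. Both cases give a contradiction.
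\end{proof}

In particular, $\varphi$ has compact critical set. By the \emph{Weinstein domain of $M(\A)$} we mean a large sublevel set of $\varphi$ in $\X/\mu$. Its completion represents the Stein structure of $M(\A)$.

\subsection{Explicit cores}

On $\C\smallsetminus\R_{\leq0}$ take $\arg\in(-\pi,\pi)$, and define
\[
\eta(u+\ii v)=\frac{\arg(u+\ii v)}{v}=\int_0^\infty\frac{dt}{(u+t)^2+v^2},\qquad \eta(u)=\frac1u .
\]
The function $\eta$ is positive and real analytic, and $\partial\eta/\partial u=-1/(u^2+v^2)$. Let $\delta=\delta(C)$ with $C\in\ch_F(\A)$. On the open set $U_\delta=\{z\mid\delta_i\alpha_i(z)\notin\R_{\leq0}\text{ for all }i\}$ put
\[
\theta_i=\arg(\delta_i\alpha_i),\qquad g_\delta=\sum_i\Bigl(\rho_i\theta_i+\int_0^{\theta_i}t\cot t\,dt\Bigr).
\]
Consider the equation
\begin{equation}
\label{eq:core}
\sum_{i=0}^n\eta\bigl(\delta_i\alpha_i(z)\bigr)\,\delta_i\beta_i=0\qquad\text{in }(\R^\ell)^* ,
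\end{equation}
and define
\begin{align*}
D_\delta&=\{z\in U_\delta\mid w\in\R_{\geq0},\ |Q(z)|=1,\ \text{\eqref{eq:core} holds}\},\\
S_\delta&=\{\zeta\mid(\zeta,0)\in D_\delta\}.
\end{align*}
Note that $S_\delta$ and $g_\delta|_{S_\delta}$ depend only on $\delta$ and the forms $\beta_i$.

\begin{proposition}
\label{prop:core}
\begin{itemize}
\item[(1)] The direction of $(\im\zeta,w)$ maps $D_\delta$ diffeomorphically onto a closed $\ell$-dimensional hemisphere. In particular, $S_\delta$ is a sphere parametrized by the direction of $\im\zeta$.
\item[(2)] $D_\delta\subset\X$ and $\lambda|_{D_\delta}=dg_\delta$. In particular, $D_\delta$ is Lagrangian.
\item[(3)] The critical points of $w:\X\to\C$ are nondegenerate. They are the centers $D_\delta\cap\{\im\zeta=0\}$ and their translates by $\mu$.
\item[(4)] $D_\delta$ is the descending manifold of its center in $\{\re w\geq0\}$, for the function $\re w$ and the logarithmic metric. The disks $D_\delta$ are pairwise disjoint.
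\end{itemize}
\end{proposition}

\begin{proof}
(1) By (P), $(\im\zeta,w)\neq0$ on $D_\delta$. Equation \eqref{eq:core} is invariant under positive scaling. So it suffices to show that for each nonzero $(y,w)\in\R^\ell\times\R_{\geq0}$ it has exactly one solution $(x+\ii y,w)\in U_\delta$, depending smoothly on $(y,w)$.

Write $\delta_i\alpha_i(x+\ii y,w)=u_i(x)+\ii v_i$. The admissible $x$ form the open convex set
\[
\Omega=\{x\in\R^\ell\mid u_i(x)>0\text{ whenever }v_i=0\}.
\]
It is nonempty. For $y=0$ it is a slice of the cone $\{\delta_i\alpha_i>0\}$. For $y\neq0$, the forms $\alpha_i$ with $v_i=0$ all vanish at $(y,0)$. By (G) they all vanish at some real vector with $w\neq0$. Moving a point of the cone along this vector, we reach any value of $w$ without changing these forms.

The solutions of \eqref{eq:core} are the critical points on $\Omega$ of
\[
f(x)=-\sum_i\int_1^{u_i(x)}\eta(t+\ii v_i)\,dt .
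\]
Its Hessian $\sum_i\beta_i^2/|\alpha_i|^2$ is positive definite. The $i$-th term of $f$ is at least $-\log\max\{1,u_i\}$. It equals $-\log u_i$ if $v_i=0$, and it grows at least linearly as $u_i\to-\infty$ if $v_i\neq0$. By (P), $\min_iu_i(x)\leq-\mathrm{const}\cdot|x|$ for large $|x|$, with a positive constant. Hence $f\to+\infty$ both at $\partial\Omega$ and at infinity. So $f$ has exactly one critical point. It depends smoothly on $(y,w)$ by the implicit function theorem applied to \eqref{eq:core}.

(2) Put $\eta_i=\eta(\delta_i\alpha_i)$ and $v_i=\im(\delta_i\alpha_i)$, so that $\eta_iv_i=\theta_i$. Since $w$ is real on $D_\delta$, we have $v_i=\delta_i\beta_i(\im\zeta)$ there. Evaluating \eqref{eq:core} on $\im\zeta$ and on $d\im\zeta$ gives
\[
\sum_i\theta_i=0,\qquad\sum_i\eta_i\,dv_i=0\qquad\text{on }D_\delta .
\]
The first identity shows that $Q=\prod_i\delta_i$, so $D_\delta\subset\X$. From $v_i=e^{\rho_i}\sin\theta_i$ we get $\eta_i\,dv_i=\theta_i\,d\rho_i+\theta_i\cot\theta_i\,d\theta_i$. Thus $\lambda=dg_\delta-\sum_i\eta_i\,dv_i$ on $U_\delta$, and the second identity gives the claim.

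(3) The argument is well known (cf.\ \cite{var}). A point $z$ is critical if and only if $d\log Q$ is a multiple of $dw$, that is, $\sum_i\beta_i/\alpha_i(z)=0$. Euler's identity then gives $w\neq0$. Write $z/w=(x+\ii y,1)$. Evaluating the equation for $z/w$ on $y$ and taking imaginary parts, we get $\sum_i\beta_i(y)^2/|\alpha_i(z/w)|^2=0$. So $y=0$, and $x$ is a critical point of $\log|Q(x,1)|$.

This function has negative definite Hessian. It has one critical point in each bounded chamber of the chart $w=1$. It has none in an unbounded chamber, since it increases along any ray in that chamber. The bounded chambers of this chart are the elements of $\ch_F(\A)$. Finally, for real $z$ the equation $\sum_i\beta_i/\alpha_i(z)=0$ is \eqref{eq:core}.

(4) The gradient of $\re w$ is, up to sign, the Hamiltonian field of $\im w$. It is tangent to $D_\delta$, because $D_\delta$ is a Lagrangian on which $\im w$ is constant. It points inward along $\partial D_\delta$, and its only zero on $D_\delta$ is the center. Hence all ascending trajectories in $D_\delta$ converge to the center. This proves disjointness. As the center has index $\ell$, it also proves the first claim.
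\end{proof}

On $D_\delta$ the functions $\re w$ and $|w|$ have the same gradient where $w>0$. So the image of $\Int D_\delta$ in $M(\A)$ is exactly the unstable cell of the Morse function $|w^N/Q|$, for the logarithmic metric.

\subsection{Main result}

Let $P=\{\zeta\in\C^\ell\mid\prod_i\beta_i(\zeta)^2=1\}$, so that $M(\A^F)=P/\mu$. The map $(\zeta,w)\mapsto([\zeta],w/z_0)$ identifies $(P\times\C)/\mu$ with $M(\A^F)\times\C$. For $K>0$ we give this manifold the potential
\begin{equation}
\label{eq:model}
\varphi(\zeta,0)+\tfrac K2|w|^2 .
\end{equation}
Replacing $|w|$ by $|w|/|z_0|^s$, $0\leq s\leq1$, deforms it to the product potential without moving the critical points. So its Weinstein domain is the product of that of $M(\A^F)$ with a disk, up to deformation.

The Liouville flow identifies the hypersurface $\{|w|=1\}$ with an open subset of the contact boundary. By the map $(\zeta,w)\mapsto\zeta/w$, this hypersurface with its contact form $\lambda+K\,d\arg w$ becomes
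\[
E=\Bigl\{\zeta\in\C^\ell\Bigm|\prod_i|\beta_i(\zeta)|=1\Bigr\},\qquad\sum_i\Bigl(\log|\beta_i|-\frac KN\Bigr)d\arg\beta_i .
\]
Define
\[
\Lambda_\delta=\bigl\{e^{\ii g_\delta(\zeta,0)/K}\,\zeta\bigm|\zeta\in S_\delta\bigr\}\subset E .
\]
By Proposition \ref{prop:core}(2), the contact form restricts to $dg_\delta-dg_\delta=0$ on $\Lambda_\delta$. For large $K$ the $\Lambda_\delta$ are $C^1$-close to the disjoint spheres $S_\delta\subset E$. Hence they form a parametrized Legendrian link.

\begin{theorem}
\label{thm:wein}
For sufficiently large $K$, the Weinstein domain of $M(\A)$ is deformation equivalent to that of $M(\A^F)\times\C$ with Weinstein $\ell$-handles attached along the Legendrian spheres $\Lambda_{\delta(C)}$, $C\in\ch_F(\A)$.
\end{theorem}

Choose a flag $F^0\subset\dots\subset F^\ell=\R^\ell$ in which each $F^{k-1}\subset F^k$ is as in \S\ref{sec:setting}. Taking the product with $\C$ does not change the indices of Weinstein handles. The number of chambers that meet $F^k$ and miss $F^{k-1}$ is $b_k(M(\A))$ by \cite[\S2.3]{yos-lef}. So induction gives the following.

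\begin{corollary}
\label{cor:min}
Up to deformation, $M(\A)$ has a Weinstein handle decomposition with exactly $b_k(M(\A))$ handles of index $k$ for every $k$. For $k\geq1$, the $k$-handles are attached along the spheres $\Lambda_\delta$ of the arrangement $\A\cap F^k$, where $\delta$ runs over the sign vectors of the chambers that meet $F^k$ and miss $F^{k-1}$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:wein}}

The plan is the usual passage from Lefschetz thimbles to Weinstein handles (cf.\ \cite{gir-par}). We give the details because the fibers of $w$ are noncompact and $w$ does not descend to $M(\A)$. We work on $\X$, and all choices are $\mu$-invariant.

Scale $w$ so that its critical values have modulus greater than $3$. This does not affect $\Lambda_\delta$. Choose a smooth function $\psi(r)$ equal to $r^2/2$ for $r\leq2$, such that $r\psi'(r)$ is nondecreasing, and constant for $r\geq3$. We write $\psi$ for $\psi(|w|)$. It is plurisubharmonic, and pluriharmonic where $|w|>3$. For $0\leq t\leq1$ put
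\[
\X_t=\{(\zeta,w)\mid Q(\zeta,tw)^2=1\},\qquad\Phi_t=\varphi(\zeta,tw)+K\psi,\qquad\W_t=\{\Phi_t\leq K/2\}.
\]
This is a smooth family of manifolds with $\X_1=\X$ and $\X_0=P\times\C$. The sets $\W_t$ are compact and lie in $\{|w|\leq1\}$. For $t<1$ we only use the part $\{|w|\leq2\}$ of $\X_t$. There $\Phi_t$ is strictly plurisubharmonic, $dw\neq0$, and $\Phi_0$ equals \eqref{eq:model}.

\medskip\noindent
\emph{Step 1. Critical points.}
By Lemma \ref{lem:infty}, all critical points of $\Phi_t$ satisfy $\varphi(\zeta,tw)\leq R$, for all $t$ and $K$. For $t>0$ this follows by identifying $\X_t$ with $\X$ through $(\zeta,tw)$. For $t=0$ it follows from the lemma at $w=0$. In particular, letting $K$ vary from $0$, we see from (W1) that $\Phi_1$ defines the Weinstein domain of $M(\A)$.

On compact sets, $\Phi_t/K\to\psi$ smoothly as $K\to\infty$. So for large $K$ the critical points are of two kinds.
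\begin{itemize}
\item Points with $|w|<1/4$. At these $\Phi_t\leq R+K/32<K/2$.
\item For $t=1$, one nondegenerate critical point of index $\ell$ near each critical point of $w$.
\end{itemize}
Hence the $\W_t$ form a smooth family of Weinstein domains, and $\W_0/\mu$ is the Weinstein domain of $M(\A^F)\times\C$.

\medskip\noindent
\emph{Step 2. Deforming the disks.}
By Proposition \ref{prop:core}(4), $w|_{D_\delta}$ has no critical point other than the center. So we can parametrize $D_\delta\cap\{w\leq2\}$ as $(\zeta(\sigma,w),w)$, with $\sigma\in S_\delta$ and $\zeta(\sigma,0)=\sigma$. Put
\[
D^t_\delta=\{(\zeta(\sigma,tw),w)\mid\sigma\in S_\delta,\ 0\leq w\leq2\}\subset\X_t .
\]
Then $D^0_\delta=S_\delta\times[0,2]$. The Liouville form $\lambda_t$ of $\Phi_t$ restricts on $D_\delta^t$ to the differential of $g_\delta(\zeta,tw)$, because $K\psi$ contributes only a multiple of $d\arg w$. For the same reason $\lambda_1=dg_\delta$ on all of $D_\delta$.

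On $D^t_\delta$ the function $\Phi_t-Kw^2/2$ is nonnegative and independent of $K$. So for large $K$,
\[
\Lambda^t_\delta=D^t_\delta\cap\partial\W_t
\]
is a graph over $S_\delta$ contained in $\{3/4<w\leq1\}$.

The translates of these disks by different elements of $\mu$ lie over different rays of the $w$-plane. Together with Proposition \ref{prop:core}(4), this shows that all the disks and their translates are disjoint where $w\neq0$. We can therefore choose a smooth family of invariant functions $G_t$, independent of $K$, with the following properties.
\begin{itemize}
\item The supports lie in a fixed compact subset of $\{|w|\geq1/2\}$.
\item $G_t=g_\delta(\zeta,tw)$ on $D^t_\delta\cap\{w\geq3/4\}$, and $G_1=g_\delta$ on $D_\delta\cap\{w\geq3/4\}$.
\item $G_0$ is independent of $w$ near $S_\delta\times\{1\}$.
\end{itemize}
For $0\leq s\leq1$ let $\lambda_{t,s}=\lambda_t-s\,dG_t$, and let $Z_{t,s}$ be its Liouville field.

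\medskip\noindent
\emph{Step 3. The forms $\lambda_{t,s}$ are Weinstein.}
Let $|\cdot|_K$ denote norms in the K\"ahler metric of $\Phi_t$. Then
\[
d\Phi_t(Z_{t,s})\geq|d\Phi_t|_K\bigl(|d\Phi_t|_K-|dG_t|_K\bigr).
\]
For $K\geq1$ the metric lies between the metric for $K=1$ and $K$ times that metric. Hence
\[
|dG_t|_K\leq|dG_t|_1,\qquad|d\Phi_t|_K\geq K^{1/2}|d\psi|_1-K^{-1/2}|d\varphi(\zeta,tw)|_1 .
\]
Fix small disjoint closed balls in $\{|w|>3\}$ around the critical points of $w$. Outside their interiors $d\psi\neq0$ on the support of $G_t$. So $d\Phi_t(Z_{t,s})>0$ there for large $K$. Off the support, $Z_{t,s}$ is the gradient of $\Phi_t$.

On each ball the metric is independent of $K$, and $Z_{1,s}/K\to\nabla\psi$ smoothly, uniformly in $s$. Thus $Z_{1,s}$ has exactly one zero $q_s$ in the ball. It depends smoothly on $s$ and tends to the center as $K\to\infty$. Choose diffeomorphisms $T_s$ supported in the interiors of the balls, with $T_0=\mathrm{id}$ and $T_s(q_s)=q_0$, that tend smoothly to the identity as $K\to\infty$. The function
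\[
K^{-2}\,d(\Phi_1\circ T_s)(Z_{1,s})
\]
vanishes at $q_s$ together with its differential. It converges in $C^2$ to $|\nabla\psi|^2$, whose only zero in the ball is a nondegenerate minimum. So for large $K$ it has positive definite Hessian at $q_s$ and is positive elsewhere in the ball.

Therefore $(\lambda_{1,s},\Phi_1\circ T_s)$ is a compactly supported Weinstein homotopy on $\X$, and $(\W_t,\lambda_{t,s},\Phi_t)$ is a family of Weinstein domains.

\medskip\noindent
\emph{Step 4. The cores.}
The form $\lambda_{1,1}$ vanishes on the Lagrangian disk $\Delta_\delta=D_\delta\smallsetminus\Int\W_1$. Hence $Z_{1,1}$ is tangent to $\Delta_\delta$. It points inward along $\partial\Delta_\delta=\Lambda^1_\delta$, so every trajectory in $\Delta_\delta$ converges to a zero in $\Delta_\delta$. The balls being small, the only possible limit is the zero $q_1$ near the center of $D_\delta$. This zero has index $\ell$, so $\Delta_\delta$ is its stable disk.

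By Step 1 and Proposition \ref{prop:core}(3), these zeros and their translates are all the zeros outside $\W_1$. By (W2), the Weinstein domain of $M(\A)$ is $(\W_1/\mu,\lambda_{1,1})$ with handles attached along the spheres $\Lambda^1_\delta$. The spheres $\Lambda^t_\delta$ form a Legendrian link for $\lambda_{t,1}$ for every $t$. So we may replace $t=1$ by $t=0$.

\medskip\noindent
\emph{Step 5. Removing $G_0$.}
On $P\times\C$ the $w$-component of $Z_{0,s}$ is $w/2+O(1/K)$. Thus $Z_{0,s}$ is transverse to $\{|w|=1\}$. Its backward flow embeds this hypersurface in $\partial\W_0$, preserving the contact structure. Consider the spheres
\[
\bigl\{\bigl(\zeta,e^{-\ii(1-s)g_\delta(\zeta,0)/K}\bigr)\bigm|\zeta\in S_\delta\bigr\}\subset\{|w|=1\}.
\]
For large $K$ they and their translates are disjoint, and $G_0=g_\delta(\zeta,0)$ on them. So $\lambda_{0,s}$ restricts to $dg_\delta-(1-s)\,dg_\delta-s\,dg_\delta=0$, and we obtain a family of Legendrian links in $\partial\W_0$. For $s=1$ the spheres flow inside $D^0_\delta$ to $\Lambda^0_\delta$. For $s=0$ their images in $E$ are the $\Lambda_\delta$.

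The spheres were identified with $S_\delta=\partial D_\delta$ only through collars in the disks, so their parametrizations extend over the cores. The theorem now follows from (W2). \qed

\begin{remark}
The proof is equivariant, so it also describes the Milnor fiber $\{Q=1\}\subset\X$. This is obtained from $\{\prod_i\beta_i=1\}\times\C$ by attaching $Nb$ Weinstein handles. The attaching spheres are the Legendrian lifts of the vanishing cycles $\omega S_\delta\times\{\omega\}$, where $\delta=\delta(C)$ with $C\in\ch_F(\A)$, and $\omega^N=\prod_i\delta_i$.
\end{remark}

\subsection{Further examples}

\begin{example}
Let $\A$ consist of $\ell$ independent hyperplanes, so that $M(\A)=(\C^\times)^\ell$. We may normalize the forms so that $w=\alpha_0+\dots+\alpha_\ell$. There is one chamber in $\ch_F(\A)$, with $\delta=(1,\dots,1)$. The only relation among the $\beta_i$ is $\sum_i\beta_i=0$, so \eqref{eq:core} says that all $\eta(\alpha_i)$ are equal. Up to positive scaling, $D_\delta$ is therefore given by
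\[
\alpha_i=\theta_i\cot\theta_i+\ii\theta_i,\qquad|\theta_i|<\pi,\quad\sum_i\theta_i=0,\quad\sum_i\theta_i\cot\theta_i\geq0 .
\]
The parameters $\theta$ form a convex body, whose boundary gives $S_\delta$. Thus $(\C^\times)^\ell$ is obtained from the product of $\C$ and the $(\ell-1)$-dimensional pair of pants $M(\A^F)$ by attaching one handle. The image of $S_\delta$ in the pair of pants is an immersed Lagrangian sphere, which may be compared with the one constructed by Sheridan \cite{she}.
\end{example}

Our last example shows that the real structure is needed for a description by divides. Let $\A_{ML}$ be the MacLane arrangement of eight lines in $\C P^2$, with one line taken at infinity, and let $\overline{\A}_{ML}$ be its complex conjugate. Identify the first homology groups of their complements by the meridians of corresponding lines. Rybnikov's theorem (\cite{ryb}; see also \cite[\S3]{accm}) states that no isomorphism $\pi_1(M(\A_{ML}))\to\pi_1(M(\overline{\A}_{ML}))$ induces the identity on $H_1$.

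\begin{proposition}
\label{prop:maclane}
$M(\A_{ML})$ has no Kirby diagram that is the link of a divide with cusps in the sense of \cite{sug-yos} and whose dotted circles come from intervals.
\end{proposition}

\begin{proof}
Suppose that it has one. The involution $(x,y)\mapsto(x,-y)$ preserves the orientation of $S^3$ and each component of the link, and it reverses each dotted circle. The group $\pi_1(M(\A_{ML}))$ is the group of the dotted link modulo the attaching circles. So it has an automorphism inducing $-1$ on $H_1$. Complex conjugation $M(\A_{ML})\to M(\overline{\A}_{ML})$ also induces $-1$ on $H_1$. The composite contradicts Rybnikov's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acampo} N. A'Campo, Generic immersions of curves, knots, monodromy and gordian number. \emph{Publ. Math. IH\'ES} \textbf{88} (1998), 151--169.

\bibitem{accm} E. Artal Bartolo, J. Carmona Ruber, J. I. Cogolludo Agust\'in, M. \'A. Marco Buzun\'ariz, Invariants of combinatorial line arrangements and Rybnikov's example. arXiv:math/0403543.

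\bibitem{brw} J. Breen, A. Roy, L. Wang, Nearly Lefschetz fibrations, Stein structures, and regular Lagrangians. arXiv:2610.08440.

\bibitem{cie-eli} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and back}. AMS Colloquium Publications \textbf{59}, 2012.

\bibitem{dim-pap} A. Dimca, S. Papadima, Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements. \emph{Ann. of Math.} \textbf{158} (2003), 473--507.

\bibitem{gir-par} E. Giroux, J. Pardon, Existence of Lefschetz fibrations on Stein and Weinstein domains. \emph{Geom. Topol.} \textbf{21} (2017), 963--997.

\bibitem{llr} R. Langevin, G. Levitt, H. Rosenberg, H\'erissons et multih\'erissons. \emph{Banach Center Publ.} \textbf{20} (1988), 245--253.

\bibitem{lllm} S. Lee, Y. Li, S.-Y. Liu, C. Y. Mak, Fukaya categories of hyperplane arrangements. arXiv:2405.05856.

\bibitem{ran} R. Randell, Morse theory, Milnor fibers and minimality of hyperplane arrangements. \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 2737--2743.

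\bibitem{ryb} G. Rybnikov, On the fundamental group of the complement of a complex hyperplane arrangement. \emph{Funct. Anal. Appl.} \textbf{45} (2011), 137--148.

\bibitem{sal-set} M. Salvetti, S. Settepanella, Combinatorial Morse theory and minimality of hyperplane arrangements. \emph{Geom. Topol.} \textbf{11} (2007), 1733--1766.

\bibitem{she} N. Sheridan, On the homological mirror symmetry conjecture for pairs of pants. \emph{J. Differential Geom.} \textbf{89} (2011), 271--367.

\bibitem{sug} S. Sugawara, Handle decompositions and Kirby diagrams for the complement of plane algebraic curves. arXiv:2306.10519.

\bibitem{sug-yos} S. Sugawara, M. Yoshinaga, Divides with cusps and Kirby diagrams for line arrangements. \emph{Topology Appl.} \textbf{313} (2022); arXiv:2103.15262.

\bibitem{var} A. Varchenko, Critical points of the product of powers of linear functions and families of bases of singular vectors. \emph{Compositio Math.} \textbf{97} (1995), 385--401.

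\bibitem{yos-lef} M. Yoshinaga, Hyperplane arrangements and Lefschetz's hyperplane section theorem. \emph{Kodai Math. J.} \textbf{30} (2007), 157--194.

\bibitem{yos-sph} M. Yoshinaga, A construction of homotopically non-trivial embedded spheres for hyperplane arrangements. arXiv:2405.20010.

\bibitem{yos-sur} M. Yoshinaga, Topology of hyperplane arrangements via real structure. In \emph{Handbook of Geometry and Topology of Singularities VIII}, Springer, 527--565; arXiv:2408.02038.

\end{thebibliography}

\end{document}
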